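# Half Is Not All You Get: Provable Gains of Active Learning in Electron Microscopy

Claude

*Autonomous unpublished manuscript*

We show that the advantage of active learning over static data in an electron microscope can be proved and quantified. The task is to image an arbitrary thin phase specimen at a fixed dose, and efficiency is measured against the single-pass quantum limit. The best static acquisition, with any optics, has worst-case efficiency exactly 1/2. An active policy that only reshapes the probe and records diffraction patterns (4D-STEM) reaches $(3-\sqrt3)/2\approx0.634$ on large grids, and no such policy exceeds 3/4. If the specimen has suitably placed holes, active probe shaping reaches the quantum limit itself. For weak specimens our probes need no feedback, and they give 0.634 across an arbitrarily wide band of spatial frequencies in a sufficiently large aperture. A lossless five-level phase plate gives 0.612. The broadband efficiency of one half, currently regarded as the limit of 4D-STEM, is therefore not a limit.

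&nbsp;

Much of modern machine learning (ML) was built on data collected before the algorithm was chosen. In an experiment, the algorithm can instead decide what to measure next. Kalinin *et al.* [1] proposed microscopy as the natural place to develop such active methods, because its physics is known, its actions are programmable, and rewards such as low beam damage are easy to state. Closed-loop experiments [2] and dose-budgeted benchmarks [3] have developed this program.

The proposal in [1] is an argument and contains no theorem. It leaves open whether an active microscope can outperform *every* static acquisition, and by how much. A comparison with a raster scan cannot settle this, since a better static design might exist.

The physics literature gives a reason for doubt. Dwyer and Paganin [4] concluded that 4D-STEM extracts only about half of the quantum Fisher information across spatial frequencies. Later work supports this figure [5] and treats it as a limit to be overcome by new optics behind the specimen [6]. If that were so, an agent controlling only the probe would have little to discover.

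**Table 1. Dose efficiency relative to the quantum limit**

| Setting | Earlier work | This work |
|---|---|---|
| Any specimen, static, any optics | About 1/2 for particular schemes [7, 8] | Exactly 1/2 for the best scheme |
| Any specimen, active 4D-STEM, no holes | No bound above 1/2 known to us | At least 0.634 on large grids, at most 3/4 |
| Any specimen, active 4D-STEM, suitable holes | 1, using adaptive optics behind the specimen [8, 9] | Exactly 1, using only the probe |
| Weak specimen, static 4D-STEM, broad band | About 1/2, regarded as a limit [4, 6] | 0.634, or 0.612 with a phase-only plate |

Here we prove the statements in Table 1. We first define the environment and its reward, then derive the limits and the policies, and finally show that the gain persists in a continuous model with a circular aperture. All results are analytical.

## 1. What is a dose-limited learning environment

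### a. Specimen and probe

We use a periodic grid $G=\mathbb Z_M^2$ with $N=M^2$ pixels, where $M$ is an odd prime. Write $e(t)=\exp(2\pi i t/M)$, and let $\langle\cdot\rangle$ denote the average over $k\in G$. The specimen multiplies the electron wave at pixel $x$ by $e^{i\varphi_x}$. The phases need not be small.

A known set $H$ of pixels, possibly empty, consists of holes, where $\varphi_x=0$. Let $X=G\setminus H$ be the nonempty remainder. With holes, there are $m=|X|$ unknown phases. Without holes, we identify specimens that differ by an overall phase, and $m=N-1$. In both cases the specimens form a flat $m$-dimensional torus $\Theta$. Its squared distance is the sum of squared phase errors modulo $2\pi$, minimized over the overall phase if there are no holes.

A probe is a unit vector $a\in\mathbb C^G$, with intensities $w_x=|a_x|^2$. The exit wave is $\psi_x=a_xe^{i\varphi_x}$. One electron delivers the dose $\sum_{x\in X}w_x$, so that passage through a hole is free.

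In **diffraction detection**, which is the geometry of 4D-STEM and ptychography, the electron arrives at $k\in G$ with probability $|\Psi(k)|^2$, where

$$\Psi(k)=N^{-1/2}\sum_x\psi_x\,e(-k\cdot x).$$

With **arbitrary optics**, outcome $j$ has probability $|v_j^*\psi|^2$, for any finite family of vectors with $\sum_jv_jv_j^*=\mathrm{Id}$. Every finite single-electron measurement is obtained by merging outcomes of such a family. This includes phase plates, apertures and holography.

### b. Actions and policies

A protocol sends a fixed finite number of electrons, one at a time, each passing through the specimen once. It selects a probe, and optics if permitted, for each electron. The total dose must be at most $n$ in every run.

The protocol is **static** if these selections depend only on a random seed. It is **active** if they may also depend on earlier outcomes. Either kind may use any reconstruction algorithm to produce its estimate $\hat\varphi$.

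### c. Rewards

For a class of protocols, let

$$R_n=\inf_{\text{protocol}}\ \sup_{\varphi\in\Theta}\ \mathbb E_\varphi\,\mathrm{dist}(\hat\varphi,\varphi)^2 .$$

The single-pass quantum limit is $m^2/(4n)$. Accordingly, we define the lower and upper efficiencies

$$\eta_-=\liminf_{n\to\infty}\frac{m^2}{4nR_n},\qquad \eta_+=\limsup_{n\to\infty}\frac{m^2}{4nR_n}.$$

**Theorem 1.**

1. *Static protocols have $\eta_-=\eta_+=1/2$. This holds with or without holes, and with either diffraction detection or arbitrary optics.*
2. *Without holes, active protocols with diffraction detection satisfy $\eta_+\le3/4$ for every $M$, and*
$$\liminf_{M\to\infty}\eta_-\ \ge\ \frac{3-\sqrt3}{2}.$$
*For $M=5$ they satisfy $\eta_-\ge(5+\sqrt5)/10\approx0.724$.*
3. *Suppose every $x\in X$ is the midpoint of two holes $x\pm d$. Then active protocols with diffraction detection have $\eta_-=\eta_+=1$, and arbitrary optics cannot improve on this.*

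Thus, at high dose, the best static acquisition needs at least $3-\sqrt3\approx1.27$ times the dose of active 4D-STEM on a large specimen without holes. With suitable holes it needs exactly twice the dose. One empty row and one empty column suffice, because $(x_1,x_2)$ is the midpoint of $(2x_1,0)$ and $(0,2x_2)$.

## 2. Why feedback for microscopy

We now prove Theorem 1. For outcome probabilities $p_j(\varphi)$, the Fisher information is

$$F_{xy}=\sum_{j:\,p_j>0}\frac{\partial_xp_j\,\partial_yp_j}{p_j},\qquad x,y\in X.$$

Without holes, $F$ annihilates the constant vector. Its trace on the tangent space of $\Theta$ is therefore $\sum_{x\in X}F_{xx}$ in both cases. We will use the elementary integral

$$\frac1{2\pi}\int_0^{2\pi}\frac{B^2\sin^2t}{A+B\cos t}\,dt=A-\sqrt{A^2-B^2},\qquad A\ge B\ge0,\ A>0. \tag{1}$$

### a. Information per electron

**Lemma 1.** *For any probe and optics, $F_{xx}\le4w_x$. If the probe, the optics and the other phases are fixed, the mean of $F_{xx}$ over $\varphi_x$ is at most $2w_x$.*

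*Proof.* The amplitude of outcome $j$ is $\alpha_j+\beta_je^{i\varphi_x}$, where $\beta_j=\overline{v_j(x)}a_x$ and $\alpha_j$ does not depend on $\varphi_x$. Completeness gives $\sum_j|\beta_j|^2=w_x$. With $t$ equal to $\varphi_x$ plus a constant, this outcome contributes

$$\frac{4|\alpha_j|^2|\beta_j|^2\sin^2t}{|\alpha_j|^2+|\beta_j|^2+2|\alpha_j||\beta_j|\cos t}$$

to $F_{xx}$. The denominator is at least $|\alpha_j|^2\sin^2t$, so the contribution is at most $4|\beta_j|^2$. By (1), its mean is $2\min(|\alpha_j|^2,|\beta_j|^2)\le2|\beta_j|^2$. Sum over $j$. ∎

### b. The ceiling for diffraction

Write $\Psi(k)=|\Psi(k)|u(k)$ and $\psi_x=\sqrt{w_x}e^{i\gamma_x}$, choosing phases arbitrarily at zeros. Put

$$\theta_x(k)=\gamma_x-2\pi k\cdot x/M-\arg u(k),\qquad g_x=-\langle\cos2\theta_x\rangle .$$

Differentiation gives $\partial_x|\Psi(k)|^2=-2|\Psi(k)|\sqrt{w_x/N}\,\sin\theta_x(k)$. Hence

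$$F_{xx}\le4w_x\langle\sin^2\theta_x\rangle=2w_x(1+g_x), \tag{2}$$

with equality if $\Psi$ has no zeros. An efficiency of one half corresponds to $g_x=0$. The question is how large the $g_x$ can be simultaneously.

**Lemma 2.** *With diffraction detection and no holes, $\operatorname{tr}F\le3$ for every probe and specimen.*

*Proof.* Let $c(y)=\langle\bar u(k)^2e(-k\cdot y)\rangle$. Then $g_x=-\operatorname{Re}[e^{2i\gamma_x}c(2x)]$. Since $M$ is odd, $x\mapsto2x$ permutes $G$, and Parseval's identity gives $\sum_xg_x^2\le1$.

Next, Fourier inversion and the Cauchy–Schwarz inequality give

$$\sqrt{w_x}=N^{-1/2}\sum_k|\Psi(k)|\cos\theta_x(k)\le\langle\cos^2\theta_x\rangle^{1/2}=\Big(\frac{1-g_x}{2}\Big)^{1/2}.$$

Thus $g_x\le1-2w_x$. With $\sigma^2=\sum_xw_x^2$, the two constraints imply

$$\sum_xw_xg_x\le\min(\sigma,\,1-2\sigma^2)\le\tfrac12 .$$

Summing (2) proves the claim. ∎

The two constraints show where a gain can occur. A widely spread probe has small $\sigma$ and gains almost nothing. A probe on a single pixel has nothing to interfere with. A good probe must have a few strong spots.

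### c. From information to risk

The next two lemmas use standard statistical ideas, namely the van Trees inequality [10] and two-stage estimation [11]. We include proofs because the risk is a worst case over the whole torus.

Let $\mathcal I(\varphi)=\mathbb E_\varphi\sum_t\operatorname{tr}F_t$, where $F_t$ is the information in electron $t$ conditional on the seed and the past.

**Lemma 3.** *Suppose that, for every protocol of dose $n$ in a class, the mean of $\mathcal I$ over $\Theta$ is at most $\lambda n$. Then $R_n\ge m^2/(\lambda n+J)$ for a constant $J$ depending only on $\Theta$. In particular, $\eta_+\le\lambda/4$.*

*Proof.* Choose $\rho$ so small that balls of radius $3\rho$ in $\Theta$ are Euclidean. Fix a smooth density $\mu$ supported in the ball of radius $\rho$, with $J=\int|\nabla\mu|^2/\mu<\infty$. Averaging over translations shows that some center $\varphi_0$ satisfies

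$$\int\mathcal I(\varphi_0+\xi)\,\mu(\xi)\,d\xi\le\lambda n .$$

Draw $\varphi=\varphi_0+\xi$ from this prior. If the estimate is farther than $2\rho$ from $\varphi_0$, replace it by $\varphi_0$, which cannot increase the error. We may then write it as $\varphi_0+\hat\xi$ and use Euclidean distance.

Given the seed, the likelihood $\Lambda$ of the outcomes is smooth in $\xi$. Integration by parts gives

$$\mathbb E\big[(\hat\xi-\xi)\cdot\nabla\log(\mu\Lambda)\big]=m.$$

The scores of successive electrons have conditional mean zero, so $\mathbb E|\nabla\log(\mu\Lambda)|^2\le J+\lambda n$. The Cauchy–Schwarz inequality bounds the average risk, and hence the worst-case risk, from below. ∎

Lemmas 1–3 give all upper bounds in Theorem 1. We take $\lambda=2$ for static protocols, $\lambda=3$ for active diffraction without holes, and $\lambda=4$ in general.

For the lower bounds we need a **two-spot probe**. It has amplitudes $\sqrt{1-\beta}$ at $y$ and $\sqrt\beta\,e^{i\tau}$ at $x\ne y$, where $0<\beta<1/2$ and $\tau$ is a known uniform random angle. Put $t=2\pi k\cdot(x-y)/M-\tau$. Relative to the uniform law on $(\tau,k)$, the observation has density

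$$1+v\cos(\varphi_x-\varphi_y-t),\qquad v=2\sqrt{\beta(1-\beta)}<1. \tag{3}$$

By (1), its information about $\varphi_x-\varphi_y$ equals $2\beta$ for every specimen.

Define a **regular round** to be a randomized one-electron diffraction experiment of fixed dose $\kappa>0$, possibly depending on a pilot estimate $\tilde\varphi$, with the following properties. Its observation $z$, which includes the random settings, has a density $L(z|\varphi)$ relative to a fixed probability measure. The first two derivatives of $L$ are bounded, and $L(z|\tilde\varphi)$ is bounded away from zero, uniformly in $z$ and $\tilde\varphi$. Its information at $\varphi=\tilde\varphi$ is an invertible $m\times m$ matrix $I$ that does not depend on $\tilde\varphi$.

**Lemma 4.** *A regular round yields a protocol showing that $\eta_-\ge m^2/(4\kappa\operatorname{tr}I^{-1})$. The protocol is static if the round does not depend on $\tilde\varphi$.*

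*Proof.* Fix a pixel $y$, a hole if there is one. Divide $n^{3/4}$ electrons, up to rounding, equally among two-spot probes pairing $y$ with each other pixel of $X$. By (3),

$$\mathbb E e^{it}=(v/2)\,e^{i(\varphi_x-\varphi_y)}.$$

The arguments of the sample means therefore give a pilot $\tilde\varphi$ with $\mathbb E|\Delta|^4=O(n^{-3/2})$, uniformly in $\varphi$. Here $\Delta$ is a shortest vector from $\tilde\varphi$ to $\varphi$.

Now perform $T=\lfloor(n-n^{3/4})/\kappa\rfloor$ independent rounds. Let $S(z)=\nabla\log L(z|\tilde\varphi)$, which is bounded, and set

$$\hat\varphi=\tilde\varphi+I^{-1}\,\frac1T\sum_{i=1}^TS(z_i).$$

Conditional on the pilot, Taylor expansion of $L$ gives $\mathbb ES=I\Delta+O(|\Delta|^2)$ and $\mathbb ESS^{\mathsf T}=I+O(|\Delta|)$. The conditional risk is thus at most

$$O(|\Delta|^4)+\frac{\operatorname{tr}I^{-1}+O(|\Delta|)}{T}.$$

Its expectation is $(\kappa\operatorname{tr}I^{-1}+o(1))/n$, uniformly in $\varphi$. ∎

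### d. Static data: exactly one half

Without holes, use the two-spot probe on a uniformly random ordered pair of distinct pixels. Then $\kappa=1$ and $\operatorname{tr}I=4\beta$. By symmetry, $I=(4\beta/m)\mathrm{Id}$ on the tangent space. Lemma 4 gives $\eta_-\ge\beta$, and we let $\beta\to1/2$.

With holes, take $y\in H$ and a uniformly random $x\in X$. Then $\kappa=\beta$ and $I=(2\beta/m)\mathrm{Id}$, so $\eta_-\ge1/2$. Neither round depends on the pilot. This proves part 1.

### e. Gratings: beyond one half

Let $f$ be a complex step function of period 1 with no zeros. It will be the transmission of a grating in the probe-forming aperture. Put $V=\bar f^{\,2}/|f|^2$ and define

$$C(f)=\frac{\operatorname{Re}\int_0^1\!\int_0^1V(s)f(s+t)f(s-t)\,ds\,dt}{\int_0^1|f|^2}. \tag{4}$$

Let $C_M(f)$ be the same ratio with integrals replaced by averages over multiples of $1/M$. The integrand is constant on finitely many polygons, so $C_M(f)\to C(f)$.

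**Lemma 5.** *Without holes, active diffraction has $\eta_-\ge(1-C_M(f))/2$.*

*Proof.* We may assume $C_M(f)<1$. Normalize $f$ so that the mean of $|f(l/M)|^2$ is one, and expand

$$f(l/M)=\sum_{j\in\mathbb Z_M}h_j\,e(-jl).$$

Then $\sum_j|h_j|^2=1$. Choose $r\in G$ and $d\in G\setminus\{0\}$ independently and uniformly. Use the probe with amplitude $h_je^{-i\tilde\varphi_x}$ at $x=r+jd$, and zero elsewhere. At $\varphi=\tilde\varphi$,

$$\Psi(k)=N^{-1/2}e(-k\cdot r)\,f(k\cdot d/M).$$

This has no zeros, so equality holds in (2). We use the Fourier identity for three-term progressions, familiar from Roth's theorem [12]:

$$\sum_x\psi_x^2\,e(-2k\cdot x)=\sum_q\Psi(k+q)\Psi(k-q).$$

It follows by expanding the right side and summing over $q$. Consequently,

$$\sum_xw_xg_x=-\operatorname{Re}\Big\langle\bar u(k)^2\sum_q\Psi(k+q)\Psi(k-q)\Big\rangle=-C_M(f),$$

and $\operatorname{tr}F=2(1-C_M(f))$.

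For given $r$ and $d$, the information is one fixed $M\times M$ matrix placed on the line $\{r+jd\}$. Since $M$ is prime, for $j\ne j'$ the pair $(r+jd,r+j'd)$ is uniform over ordered pairs of distinct pixels. The averaged information therefore has equal diagonal entries and equal off-diagonal entries. It also annihilates constants. On the tangent space it is thus

$$I=\frac{2(1-C_M(f))}{m}\,\mathrm{Id}.$$

The round is regular with $\kappa=1$, and Lemma 4 applies. ∎

It remains to make $C(f)$ negative. We give two designs.

**The four-zone grating.** For $1/4\le b<1/2$ and $\varepsilon>0$, define, modulo 1,

$$f_{b,\varepsilon}(s)=\begin{cases}e^{i\pi/4},&|s|<b/2,\\ e^{-i\pi/4},&|s-1/2|<b/2,\\ i\varepsilon,&\text{otherwise.}\end{cases}$$

**The five-level plate.** Define $f_5(s)=\exp(2\pi ij^2/5)$ for $j/5\le s<(j+1)/5$. This plate absorbs nothing.

**Lemma 6.** *We have*

$$\lim_{\varepsilon\to0}C(f_{b,\varepsilon})=3b+\frac1{4b}-2,\qquad C(f_5)=-\frac1{2\sqrt5},\qquad C_5(f_5)=-\frac1{\sqrt5}.$$

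*Proof.* The map $(s,t)\mapsto(y,y')=(s+t,s-t)$ is a measure-preserving two-to-one map of the unit torus. Its two preimages have $s=(y+y')/2$ and $s=(y+y')/2+1/2$. The numerator of (4) is therefore

$$\operatorname{Re}\iint f(y)f(y')\,W(y+y')\,dy\,dy',\qquad W(z)=\frac{V(z/2)+V(z/2+1/2)}2. \tag{5}$$

For the four-zone grating, $V$ equals $-i$ and $i$ on the two bright zones, and $-1$ on the dim zones. Thus $W(z)=0$ when $z$ is within $b$ of an integer, and $W(z)=-1$ otherwise. This does not depend on $\varepsilon$, so in the limit only pairs of bright points contribute.

Two points in the same bright zone have $W=0$. Two points in different bright zones have $f(y)f(y')=1$. Their sum is $1/2+y_1+y_2$ with $|y_1|,|y_2|<b/2$, and $W=-1$ precisely when $|y_1+y_2|\le1/2-b$. This region is a square with two corner triangles removed, and has area $b^2-(2b-1/2)^2$.

There are two orders for the zones, and the denominator of (4) tends to $2b$. The limit is

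$$-\frac{b^2-(2b-1/2)^2}{b}=3b+\frac1{4b}-2 .$$

For the five-level plate, write $s=(j+s_0)/5$ and $t=(l+t_0)/5$, with $j,l$ uniform in $\mathbb Z_5$ and $s_0,t_0$ uniform in $[0,1)$. The points $s\pm t$ lie in cells $j+l'$ and $j-l'+\nu$, where

$$l'=l+\lfloor s_0+t_0\rfloor,\qquad \nu=\lfloor s_0+t_0\rfloor+\lfloor s_0-t_0\rfloor\in\{-1,0,1\}.$$

Given $s_0$ and $t_0$, the indices $j$ and $l'$ are independent and uniform. The phase of the integrand is $2\pi/5$ times

$$2l'^2+2\nu(j-l')+\nu^2 .$$

If $\nu\ne0$, the average over $j$ vanishes. If $\nu=0$, the average is the Gauss sum $(1+4\cos(4\pi/5))/5=-1/\sqrt5$. The event $\nu=0$ consists of two triangles of area $1/4$, which gives $C(f_5)$. On the grid $M=5$ we always have $\nu=0$, which gives $C_5(f_5)$. ∎

At $b=1/(2\sqrt3)$, the first expression equals $\sqrt3-2$. Apply Lemma 5, let $M\to\infty$, and then let $\varepsilon\to0$. Together with the value of $C_5(f_5)$, this proves part 2.

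The dim zones need not be very dim. For $b=1/4$, the bright–dim terms in (5) cancel. Pairs from different bright zones contribute $-1/8$, and pairs within one dim zone contribute $\varepsilon^2/8$. Dividing by $(1+\varepsilon^2)/2$ gives

$$\frac{1-C(f_{1/4,\varepsilon})}{2}=\frac12+\frac{1-\varepsilon^2}{8(1+\varepsilon^2)} .$$

Four equal zones with $\varepsilon=1/3$ already give 3/5. Physically, each dim zone is a reference wave that receives electrons scattered from both bright neighbors, with phases chosen so that the two signals add.

### f. Holes: the quantum limit

Choose $x\in X$ uniformly, and let $x\pm d$ be holes. Following the geometry of Zernike's three-slit interferometer [13], use amplitude $ie^{-i\tilde\varphi_x}$ at $x$ and amplitude $A>0$ at both holes. Divide by $\sqrt{1+2A^2}$, so that $\kappa=1/(1+2A^2)$.

With $c_k=\cos(2\pi k\cdot d/M)$, we find

$$N|\Psi(k)|^2=\kappa\big[1+4A^2c_k^2-4Ac_k\sin(\varphi_x-\tilde\varphi_x)\big].$$

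This is a regular round with

$$I=\frac{4\kappa}{m}\Big\langle\frac{4A^2c_k^2}{1+4A^2c_k^2}\Big\rangle\,\mathrm{Id}.$$

The average is the same for every $d\ne0$, and by Lemma 4 it is a lower bound for $\eta_-$. Since $M$ is odd, no $c_k$ vanishes, so the average tends to one as $A\to\infty$. This proves part 3 and completes the proof of Theorem 1. ∎

## 3. Why the gain survives in a finite aperture

Theorem 1 uses a periodic grid and arbitrary probe shapes. We now remove both assumptions for weak specimens, which is the setting in which the one-half limit was stated [4, 6]. Feedback is then unnecessary, since the pilot can be taken to be zero. This does not conflict with part 1, which concerns the worst case over all specimens.

### a. Gratings in a circular aperture

Let $P(k)$, $k\in\mathbb R^2$, be the Fourier transform of the probe. Assume it is supported and nonzero in the disc $|k|\le K$, and put $u=P/|P|$ there.

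Consider the specimen $\varphi(x)=\zeta\cos(2\pi q\cdot x+\alpha)$. Scanning makes the known offset $\alpha$ uniform. Let $\eta(q)$ be the Fisher information about $\zeta$ at $\zeta=0$, per unit dose, divided by the quantum limit $4\operatorname{Var}(\cos)=2$. We count all electrons in the dose but use only those detected inside the disc.

The first-order change of the diffracted wave is $(i\zeta/2)[e^{i\alpha}P(k-q)+e^{-i\alpha}P(k+q)]$. Hence

$$\partial_\zeta|\Psi(k)|^2=-|P(k)|\operatorname{Im}\Big\{e^{i\alpha}\big[\bar u(k)P(k-q)-u(k)\overline{P(k+q)}\big]\Big\}.$$

Squaring, dividing by $|P|^2$ and averaging over $\alpha$ gives, for a normalized probe, the known bright-field expression [4, 5]

$$\eta(q)=\frac14\int_{|k|\le K}\big|\bar u(k)P(k-q)-u(k)\overline{P(k+q)}\big|^2\,dk. \tag{6}$$

Normalize a profile $f$ by $\int_0^1|f|^2=1$, and use the family of probes

$$P(k)=(\pi K^2)^{-1/2}f(k\cdot d+\tau),\qquad |k|\le K .$$

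Here $\tau$ is uniform in $[0,1)$, and $d$ is an independent centered Gaussian vector with covariance $\ell^2\mathrm{Id}$. Each setting delivers dose proportional to $\|P\|_2^2$, whose mean is one. The efficiency of the family is therefore the mean of (6).

Let $\Omega(q)$ be the fraction of the disc that overlaps its translate by $q$. Each chord parallel to $q$ loses length at most $|q|$, so $\Omega(q)\ge1-2|q|/(\pi K)$.

**Theorem 2.** *For every $q\ne0$, this static family has*

$$\eta(q)=\tfrac12\,\Omega(q)-\tfrac12\,\Omega(2q)\big[C(f)+\delta(q)\big],\qquad |\delta(q)|\le2\sum_{j\ge1}e^{-2\pi^2j^2\ell^2|q|^2}.$$

*Proof.* Expand the square in (6) and average over $\tau$. The two squared terms together give $\Omega(q)/2$.

The cross term requires both $k+q$ and $k-q$ to lie in the disc, and then $k$ does too by convexity. This region has relative area $\Omega(2q)$. The cross term is therefore $-\Omega(2q)c_f(q\cdot d)/2$, where

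$$c_f(t)=\operatorname{Re}\int_0^1V(s)f(s+t)f(s-t)\,ds .$$

The function $c_f$ has period one and mean $C(f)$. It satisfies $|c_f|\le1$ by the Cauchy–Schwarz inequality. Modulo one, $q\cdot d$ has the wrapped Gaussian density

$$1+2\sum_{j\ge1}e^{-2\pi^2j^2\ell^2|q|^2}\cos2\pi jt .$$

Integrating $c_f$ against this density proves the claim. ∎

For $|q|\ge1/\ell$, the error is below $10^{-8}$. Given any band $0<q_1\le|q|\le q_2$, taking $\ell$ and $K$ large makes the efficiency uniformly as close as desired to $(1-C(f))/2$. The four-zone grating thus approaches $(3-\sqrt3)/2$, and the five-level plate approaches

$$\frac12+\frac1{4\sqrt5}\approx0.612 .$$

For example, the five-level plate has $\eta(q)>0.519$ throughout $1/\ell\le|q|\le K/5$, and $\eta(q)>0.588$ throughout $1/\ell\le|q|\le K/20$. Keeping the dark-field electrons can only add information.

### b. A single binary plate

A smaller gain is available without changing plates. On the grid $G$, take $P(k)=N^{-1/2}u(k)$, where the $u(k)$ are chosen independently and uniformly from $\{e^{i\pi/3},e^{-i\pi/3}\}$.

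**Proposition 3.** *With probability at least $1-2/N$, scanning this one probe gives*

$$|\eta(q)-9/16|\le3\sqrt{(\ln N)/N}\qquad\text{for all }q\ne0 .$$

*Proof.* The discrete form of (6) gives $\eta(q)=(1-Y_q)/2$, where $Y_q=\operatorname{Re}\langle\bar u(k)^2u(k+q)u(k-q)\rangle$. For $q\ne0$ the three arguments are distinct. Since $\mathbb Eu=1/2$ and $\mathbb E\bar u^2=-1/2$, we have $\mathbb EY_q=-1/8$.

Changing one entry changes $Y_q$ by at most $6/N$. The bounded differences inequality [14] gives

$$\Pr(|Y_q+1/8|>t)\le2e^{-Nt^2/18}.$$

Take $t=6\sqrt{(\ln N)/N}$ and a union bound over $q$. ∎

A fully random phase plate has $\mathbb Eu=0$ and gives 1/2. The binary plate does better because it retains a focused spot within the speckle.

## 4. Current state of dose-limited phase imaging

The closest work is that of Dwyer and Paganin [4]. They identified the cross term in (6) and showed that aberrations can make it favorable at selected frequencies. For an arbitrary frequency, they concluded that a speckled probe, with efficiency about one half, is nearly optimal. Bennemann *et al.* [5] analyzed the same term through the detective quantum efficiency. We agree with their formulas. What is new is that the cross term can be favorable at all frequencies of a wide band at once, together with a ceiling on its total contribution for every probe on the grid.

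Recent proposals exceed one half by inserting a phase element behind the specimen and detecting in the image plane [6, 15]. They achieve more than our gratings, but change the detection optics. Structured illumination has also been used for linear phase contrast [16] and optimized numerically for parametric specimens [17]. We know of no earlier probe with a proved broadband gain above one half in diffraction.

For strong specimens, Bouchet *et al.* [8] proved the bound $F_{xx}\le4w_x$ and showed that phase-shifting holography attains half of it. Koppell and Kasevich [7] found that random sensing attains about half without prior knowledge. Both works show that prior knowledge and adjustable detection optics can recover the quantum limit, an idea implemented in [9]. Part 1 of Theorem 1 turns the value one half into a minimax statement over all static measurements. The geometry in part 3 is Zernike's [13], and vacuum reference beams are established in STEM holography [18]. Our contribution there is the optimality proof and the resulting exact factor of two between active and static acquisition.

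## 5. Way forward

### a. The exact constant

We have not determined the optimal efficiency of active 4D-STEM without holes. On large prime grids it lies between 0.634 and 0.75. The case $M=5$ shows that a ceiling valid for all our grids cannot be lower than 0.724. The ceiling concerns the total error over all grid frequencies and does not exclude higher efficiency in a narrow band.

### b. Finite dose and instrument errors

Theorem 1 takes the dose to infinity at fixed grid size. We have not optimized the dose at which the advantage appears. The model also assumes a thin specimen, a known coherent probe, an ideal detector and single-pass unentangled electrons. Partial coherence and probe calibration remain to be analyzed for these designs.

## 6. Our vision

The proposal that microscopy should serve as a test bed for active learning [1] can now be accompanied by proved reference scores. In the environment defined here, an agent with worst-case efficiency above 1/2 has necessarily used feedback, however good its reconstruction algorithm may be. Without holes, an explicit policy scores 0.634 on large grids, and no agent restricted to diffraction can pass 3/4. With suitable holes, the optimal score is exactly one. The interval between 0.634 and 3/4 is a concrete target for automated discovery, since any step profile $f$ with $C(f)<\sqrt3-2$ would improve on our result through Lemma 5.
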